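\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Qn}{Q^{(n)}}

\title{A Short Proof of the Exact Random Coding Exponents\\
for Slotted Asynchronism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Merhav's theorem on the random coding exponents of false alarm,
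misdetection and decoding error in slotted asynchronous communication, and
give a short proof that uses no type class enumerators. Once the codewords
that would trigger the optimum detector by themselves are set aside, its
statistic is governed by one sum of bounded independent terms. The two
Chernoff bounds for this sum settle both detection exponents, and the
decoding exponent follows from a union of two events. The proof covers every
discrete memoryless channel. The theorem as printed in 2013 needs three
corrections: one inequality must be reversed, one term must be removed, and
discontinuity points must be excepted. We show by examples that each
correction is necessary, and we prove the corrected statement.
\end{abstract}

\section{Introduction}

A receiver that is not synchronized with the transmitter must notice a
message before it can decode it (see, e.g., \cite{TCW}). In the slotted model
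of Wang \cite{Wang} and Wang {\it et al.} \cite{WCCW}, every block of $n$
channel uses holds either one codeword or nothing but noise. Three things can
then go wrong. Noise may be taken for a codeword, which is a {\it false
alarm} (FA). A codeword may be taken for noise, which is a {\it misdetection}
(MD). Finally, the message may fail to be delivered for any reason, which is
a {\it decoding error} (DE).

Merhav \cite{M13} found the rule that best trades off these three
probabilities, and stated their exact exponents for random fixed composition
codes. A journal version was written with Weinberger \cite{WM14}. The
analysis is by type class enumeration \cite[Chapter 4]{MW}: the codewords are
counted according to their joint type with the channel output, and the large
deviations of these counts are worked out and then recombined. The same
method underlies the extension to channel detection in \cite{WM15}, and the
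recent study \cite{M26a} of the plain likelihood ratio test between a
codebook and its output marginal. The sequel \cite{M26b} applies Chernoff
bounds to the individual counts, and takes the ensemble averages from
\cite{M26a}.

In this paper, the codewords are never counted by type. The detector has a
natural cutoff, namely, the likelihood ratio at which one codeword suffices
for an alarm. Below the cutoff, each codeword contributes a bounded amount to
the test statistic, so the whole sum is controlled by its mean. That mean is
an expectation over a {\it single} codeword. The resulting lemma gives the
upper and the lower bounds for both FA and MD. It replaces the case analysis
of binomial tails, the exchanges of sums and maxima inside probabilities, and
the treatment of intersections of enumerator events.

The ingredients are not new. Truncating a likelihood ratio and applying the
Chernoff bound to what remains is familiar from soft covering; see Cuff
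\cite{Cuff}. The reduction of DE to MD and ordinary decoding appears in
\cite[Section IV-A]{WM15}. Our contribution is the observation that
truncation at the detector's own cutoff loses nothing in either direction,
and the proof that this yields.

Theorem 1 of \cite{M13} is false as printed, so what we prove is a corrected
version. The FA formula is unchanged. In the MD formula one inequality is
reversed, and the DE formula loses a spurious term. Exactness can also fail
at discontinuity points, where we give two-sided bounds. We claim no priority
for the corrected formulas: the MD formula of \cite{M26a} already has the
right orientation in its special case, and we have not been able to compare
with the text of \cite{WM14}. All comparisons below are with \cite{M13}.

Section 2 fixes the notation and the model. Section 3 describes the detector
and proves the main lemma. Section 4 states the theorem and explains the
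corrections, and Section 5 contains its proof. The Appendix matches our
formulas with those of \cite{M13}.

\section{Notation Conventions, Preliminaries and Problem Formulation}

\subsection{Notation Conventions and Preliminaries}

Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\calX$
and $\calY$, let $Q_0$ be a distribution on $\calY$, and let $P$ be a type on
$\calX$. Both $W$ and $Q_0$ may have zero entries. The block length $n$ runs
over the integers for which the type class $\calT_P\subseteq\calX^n$ is
non-empty. Logarithms are natural, $[t]_+=\max\{t,0\}$, and a minimum over
the empty set is $\infty$. The {\it exponent} of a sequence $a_n$ is
$\lim_n-\frac1n\ln a_n$, and $a_n\doteq b_n$ means that $a_n/b_n$ has
exponent zero. Every $o(1)$ is uniform over sequences and types.

All joint distributions $Q$ on $\calX\times\calY$ have $X$-marginal $P$. We
write $Q_Y$ for the other marginal, $I(Q)$ for the mutual information, and
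$\calD$ for divergence, and we put
\[
K(Q)=\calD(Q_{Y|X}\|W|P),\qquad
D(Q)=\bE_Q\,d(X,Y),\qquad d(x,y)=\ln\frac{Q_0(y)}{W(y|x)}.
\]
Let $\calQ$ be the set of those $Q$ that vanish wherever $W(y|x)Q_0(y)=0$,
and let $\calQ(Q_Y)$ be its subset with $Y$-marginal $Q_Y$. The set $\calQ$
is compact and convex. On it, $D$ is linear, while $I$ and $K$ are continuous
and convex. With all minima taken over $Q\in\calQ(Q_Y)$, define
\[
\bR(t;Q_Y)=\min_{D(Q)\le t}I(Q),\quad
\bD(R;Q_Y)=\min_{I(Q)\le R}D(Q),\quad
\mu(Q_Y,R)=\min_{I(Q)\le R}[I(Q)+D(Q)].
\]
These functions are lower semicontinuous in $Q_Y$, because their sublevel
sets are projections of compact sets. We use three standard tools.

\medskip\noindent{\bf Types} \cite[Chapter 2]{CK}.
There are polynomially many types. A vector drawn i.i.d.\ from $Q_0$ has type
$Q_Y$ with probability $e^{-n[\calD(Q_Y\|Q_0)+o(1)]}$. An input from
$\calT_P$ and its channel output have joint type $Q$ with probability
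$e^{-n[K(Q)+o(1)]}$. If $\by$ is fixed with type $Q_Y$, and $\bX$ is uniform
on $\calT_P$, then $(\bX,\by)$ has joint type $Q$ with probability
$e^{-n[I(Q)+o(1)]}$. Since $1-(1-p)^k$ lies between $\frac12\min\{1,kp\}$ and
$\min\{1,kp\}$, it follows that for $k\doteq e^{nR}$ independent copies of
$\bX$,
\begin{equation}\label{hit}
\Pr\{\mbox{some copy has joint type $Q$ with $\by$}\}
=e^{-n([I(Q)-R]_++o(1))}.
\end{equation}

\noindent{\bf Rounding.}
Every $Q$ has a {\it rounding} $\Qn$: a joint type that is within $1/n$ of
$Q$ in each entry and vanishes wherever $Q$ does, with $\Qn_Y=Q_Y$ if $Q_Y$
is a type, and with $D(\Qn)\le D(Q)$ if $Q\in\calQ$. Indeed, consider the
matrices whose entries, row sums and column sums lie between the floor and
the ceiling of those of $nQ$. They form a polytope containing $nQ$. Its
vertices are integral, since the incidence matrix of a bipartite graph is
totally unimodular \cite[Chapter 19]{Sch}. Take a vertex, one that minimizes
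$D$ if $Q\in\calQ$, and divide by $n$.

\medskip\noindent{\bf Chernoff bounds.}
If $S$ is a sum of independent random variables with values in $[0,b]$, then
\begin{equation}\label{ch}
\Pr\{S\le t\}\le\exp\left\{\frac{t-\frac12\bE S}{b}\right\},\qquad
\Pr\{S\ge t\}\le\exp\left\{\frac{2\bE S-t}{b}\right\}.
\end{equation}
This is Markov's inequality for $e^{\mp S/b}$, combined with
$e^{-u}\le1-u/2$ and $e^u\le1+2u$ for $u\in[0,1]$.

\subsection{Problem Formulation}

Fix a rate $R>0$. The code consists of $M=\lceil e^{nR}\rceil$ independent
codewords $\bX_1,\ldots,\bX_M$, each uniform on $\calT_P$. When the
transmitter is silent, the output $\bY$ is i.i.d.\ according to $Q_0$ and
independent of the code. Otherwise, a uniformly chosen codeword is sent over
$W$. The receiver either {\it rejects} $\bY$ as noise, or raises an {\it
alarm} and names a message.

Let $\bar P_\FA$ be the probability of an alarm under silence. Under
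transmission, let $\bar P_\MD$ be the probability of a rejection, and let
$\bar P_\DE$ be the probability of a rejection or a wrong message. All three
are averaged over the code. Our goal is to find their exponents.

\section{The Optimum Detector/Decoder}

The rule of \cite{M13} has two real parameters, $\alpha$ and $\beta$. It
raises an alarm if and only if
\begin{equation}\label{rule}
e^{n\alpha}\sum_{m=1}^MW(\by|\bX_m)+\max_mW(\by|\bX_m)>e^{n\beta}Q_0(\by),
\end{equation}
and it then decodes by maximum likelihood (ML), with arbitrary tie breaking.
We shall not need its optimality. Put
\[
\Delta=[\alpha]_+-\beta,\qquad\Theta=R+\alpha-\beta,
\qquad\mbox{so that}\quad\Theta\le R+\Delta.
\]

An output with $Q_0(\by)=0$ never occurs under silence, and always causes an
alarm under transmission. It therefore contributes to neither FA nor MD. For
$Q_0(\by)>0$, let
\[
D_m=\frac1n\ln\frac{Q_0(\by)}{W(\by|\bX_m)},\qquad
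w_m=e^{n(\alpha-\beta-D_m)}.
\]
If the joint type $Q$ of $(\bX_m,\by)$ is in $\calQ$, then $D_m=D(Q)$;
otherwise $D_m=\infty$ and $w_m=0$. The condition (\ref{rule}) reads
\begin{equation}\label{norm}
\sum_mw_m+e^{-n\alpha}\max_mw_m>1.
\end{equation}
The number $\Delta$ is the cutoff mentioned in the Introduction:
\begin{itemize}
\item[(A)] A single codeword with $D_m\le\Delta$ causes an alarm, since then
$(1+e^{-n\alpha})w_m\ge(e^{n\alpha}+1)e^{-n[\alpha]_+}>1$.
\item[(B)] If $D_m>\Delta+t$, then both $w_m$ and $e^{-n\alpha}w_m$ are
smaller than $e^{-nt}$.
\end{itemize}

\begin{lemma}\label{main}
Fix $\epsilon>0$ and let $\delta_n=\exp\{-e^{n\epsilon/2}\}$. For all large
$n$, the following holds for every $\by$ with $Q_0(\by)>0$, conditionally on
any value of $\bX_1$. Here $Q_Y$ is the type of $\by$, and the probabilities
are over $\bX_2,\ldots,\bX_M$.
\begin{itemize}
\item[(a)] Suppose that some $Q\in\calQ(Q_Y)$ has $I(Q)\le R-\epsilon$, and
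also $D(Q)\le\Delta$ or $I(Q)+D(Q)\le\Theta-\epsilon$. Then
$\Pr\{\mbox{rejection}\}\le\delta_n$.
\item[(b)] Suppose that $\mu(Q_Y,R)>\Theta+\epsilon$. Then
$\Pr\{\mbox{alarm, and }\min_mD_m>\Delta+\epsilon\}\le\delta_n$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
(a) Let $U_m=1$ if $D_m\le\Delta$ and $U_m=w_m$ otherwise, and let
$S=\sum_{m\ge2}U_m$. By (B), $U_m\in[0,1]$. By (A) and (\ref{norm}), a
rejection implies $S\le1$. Each $\bX_m$, $m\ge2$, has joint type $\Qn$ with
$\by$ with probability $e^{-n[I(Q)+o(1)]}$. On this event, $U_m=1$ if
$D(Q)\le\Delta$, and $U_m\ge\min\{1,e^{n[\alpha-\beta-D(Q)]}\}$ in any case.
Under either hypothesis, therefore, $\bE S\ge e^{n[\epsilon-o(1)]}$. Now
apply the first bound in (\ref{ch}) with $b=t=1$.

(b) Let $V_m=w_m$ if $D_m>\Delta+\epsilon$ and $V_m=0$ otherwise, and let
$S=\sum_{m\ge1}V_m$. By (B), $V_m\in[0,e^{-n\epsilon}]$, and the event in
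question implies $S\ge1-e^{-n\epsilon}\ge\frac12$. Every $Q\in\calQ(Q_Y)$
with $D(Q)>\Delta+\epsilon$ satisfies $I(Q)+D(Q)>\Theta+\epsilon$. For
$I(Q)\le R$ this is the hypothesis, and for $I(Q)>R$ it follows from
$\Theta\le R+\Delta$. Summing over the joint types of this kind gives
\[
\bE S\le e^{-n\epsilon}+\sum_Qe^{n[\Theta-I(Q)-D(Q)+o(1)]}
\le e^{-n[\epsilon-o(1)]}\le\tfrac18.
\]
Now apply the second bound in (\ref{ch}) with $b=e^{-n\epsilon}$ and
$t=\frac12$. \hfill$\Box$

\medskip\noindent{\bf Discussion.}
The lemma says that, apart from borderline cases and events of doubly
exponentially small probability, an alarm has only two possible causes.
Either one codeword reaches the cutoff, or the type of $\by$ satisfies
$\mu(Q_Y,R)<\Theta$. The method of types gives the probability of each cause
directly.

\section{Performance}

Let $F(Q)=\calD(Q_Y\|Q_0)+[I(Q)-R]_+$, and define
\begin{align}
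E_\FA&=\inf\{F(Q):\ Q\in\calQ,\ D(Q)\le\Delta\ \mbox{ or }\
I(Q)+D(Q)<\Theta\},\label{efa}\\
E_\MD(R,\beta)&=\inf\{K(Q):\ Q\in\calQ,\ D(Q)\ge\Delta,\
\bD(R;Q_Y)\ge\Delta,\ \mu(Q_Y,R)\ge\Theta\},\label{emd}\\
\Er&=\min_Q\{K(Q)+[I(Q)-R]_+\}.\label{er}
\end{align}
The last minimum is over all $Q$, and it is the ordinary random coding
exponent. We regard $E_\MD$, for fixed $\alpha$, as a function of $(R,\beta)$
with values in $[0,\infty]$.

\begin{theorem}\label{thm}
For every DMC $W$, every $Q_0$ and $P$, every $R>0$ and all real $\alpha$ and
$\beta$, the rule (\ref{rule}) performs as follows.
\begin{itemize}
\item[(i)] The exponent of $\bar P_\FA$ is $E_\FA$, except possibly for the
single value of $\beta$ at which $\Theta=\min_{\calQ}(I+D)$.
\item[(ii)] For every $\epsilon\in(0,R)$,
\[
E_\MD(R-\epsilon,\beta)\le\liminf_{n\to\infty}\frac{-\ln\bar P_\MD}{n}
\le\limsup_{n\to\infty}\frac{-\ln\bar P_\MD}{n}\le E_\MD(R,\beta-\epsilon).
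\]
Thus the exponent of $\bar P_\MD$ is $E_\MD$ at every continuity point of
$E_\MD$.
\item[(iii)] $\bar P_\DE\doteq\bar P_\MD+e^{-n\Er}$. Thus, at every such
point, the exponent of $\bar P_\DE$ is $\min\{\Er,E_\MD\}$.
\end{itemize}
\end{theorem}

\noindent{\bf Discussion.}
The Appendix shows that (\ref{efa}) is exactly the FA exponent of \cite{M13}.
The first three comments below describe the corrections and show that each is
forced. In all three, $\alpha=0$, all entries of $W$ and $Q_0$ are positive,
and $c=\max_{x,y}|d(x,y)|$.

\smallskip\noindent
1. {\it The reversed inequality.} The MD formula of \cite{M13} has the
constraint $\bD(R;Q_Y)\le\Delta$. Once this is replaced by
$\bD(R;Q_Y)\ge\Delta$, that formula equals (\ref{emd}), as shown in the
Appendix. To see that the printed direction is wrong, take $\beta>R+c$. Then
(\ref{rule}) never holds for large $n$, so $\bar P_\MD=1$. The printed
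constraint cannot be met, and so it gives an infinite exponent.

\smallskip\noindent
2. {\it The spurious term.} The DE exponent is given in \cite{M13} as
$\min\{E_1,E_2,E_\MD\}$, where
\begin{align*}
E_1&=\inf_{Q:\,D(Q)\le\Delta}\{K(Q)+[\bR(D(Q);Q_Y)-R]_+\},\\
E_2&=\inf_Q\{K(Q)+[\bR(\alpha-\beta;Q_Y)-R]_+\}.
\end{align*}
Take $\beta<-c$ and $R<I(P\times W)$. By (A), nothing is ever rejected, so
the true exponent is $\Er>0$. But $\bR(-\beta;Q_Y)=0$ for every $Q_Y$, so
$E_2=0$. For $R\le I(P\times W)$, it is enough to delete $E_2$: the Appendix
shows that then $\min\{E_1,E_\MD\}=\min\{\Er,E_\MD\}$. At higher rates the DE
exponent is zero, because $\Er=0$.

\smallskip\noindent
3. {\it The exceptional points.} The analysis in \cite[Section 2.1]{M13}
presupposes that the exponents are continuous in the threshold, and some such
proviso is unavoidable. Let $W(\cdot|x)=Q_0$ for all $x$, and let $\beta=R$.
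Then (\ref{rule}) reads $M+1>e^{nR}$, so $\bar P_\FA=1$ and $\bar P_\MD=0$,
whereas $E_\FA=\infty$ and $E_\MD=0$.

\smallskip\noindent
4. The exceptional points are few. Since $E_\MD$ is non-decreasing in $R$ and
non-increasing in $\beta$, each line $R+\beta=\mbox{const}$ contains at most
countably many of its discontinuities. If $W$ and $Q_0$ are positive, then
the same is true of each line $R=\mbox{const}$. Indeed, mixing
$Q'\in\calQ(Q_Y)$ with $P\times Q_Y$, the latter with weight $\epsilon/R$,
multiplies $I(Q')$ by at most $1-\epsilon/R$ and changes $D(Q')$ by at most
$2c\epsilon/R$. Hence
$E_\MD(R-\epsilon,\beta)\ge E_\MD(R,\beta+(1+2c/R)\epsilon)$, and the two
bounds in (ii) meet whenever $E_\MD(R,\cdot)$ is continuous at $\beta$.

\section{Proof of Theorem \ref{thm}}

We treat the three parts in turn. Under transmission, we may assume by
symmetry that $\bX_1$ is sent. Then $\bX_2,\ldots,\bX_M$ are independent of
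$(\bX_1,\bY)$, so Lemma \ref{main} applies under both hypotheses.

\subsection{The False Alarm Error Exponent}

{\it Lower bound on $\bar P_\FA$.} Let $Q$ be feasible in (\ref{efa}). The
noise has type $\Qn_Y$ with probability $e^{-n[\calD(Q_Y\|Q_0)+o(1)]}$;
condition on this. If $D(Q)\le\Delta$, then by (A) any codeword of joint type
$\Qn$ causes an alarm, and (\ref{hit}) gives the probability that there is
one. If $D(Q)>\Delta$, then $I(Q)+D(Q)<\Theta\le R+\Delta$, and so $I(Q)<R$.
For small $\epsilon$ and large $n$, Lemma \ref{main}(a) then applies to
$\Qn$, and an alarm has probability tending to one. In both cases,
$\bar P_\FA\ge e^{-n[F(Q)+o(1)]}$.

{\it Upper bound on $\bar P_\FA$.} By Lemma \ref{main}(b), outside an event
of probability at most $\delta_n$, an alarm requires that some
$D_m\le\Delta+\epsilon$, or that the type $Q_Y$ of the noise has
$\mu(Q_Y,R)\le\Theta+\epsilon$. Summing over types, and using (\ref{hit}) for
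the first possibility, we get
\[
\liminf_{n\to\infty}\frac{-\ln\bar P_\FA}{n}\ge
\min\{F(Q):\ Q\in\calQ,\ D(Q)\le\Delta+\epsilon\ \mbox{ or }\
I(Q)+D(Q)\le\Theta+\epsilon\}.
\]
By compactness, this remains true with $\epsilon=0$, for every $\beta$. If
$\Theta\ne\min_\calQ(I+D)$, then by convexity the set $\{I+D\le\Theta\}$ is
the closure of $\{I+D<\Theta\}$. The minimum for $\epsilon=0$ is then
$E_\FA$, which proves (i).

\subsection{The Misdetection Error Exponent}

{\it Upper bound on $\bar P_\MD$.} Let $Q\in\calQ$ be the joint type of
$(\bX_1,\bY)$, and suppose that it is not feasible for
$E_\MD(R-\epsilon,\beta)$. Then
\[
D(Q)<\Delta,\quad\mbox{or}\quad\bD(R-\epsilon;Q_Y)<\Delta,
\quad\mbox{or}\quad\mu(Q_Y,R-\epsilon)<\Theta-\epsilon.
\]
In the first case an alarm is certain, by (A). In the other two, Lemma
\ref{main}(a) applies. Summing over the feasible types, we get
$\bar P_\MD\le e^{-n[E_\MD(R-\epsilon,\beta)-o(1)]}+\delta_n$.

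{\it Lower bound on $\bar P_\MD$.} Let $Q$ be feasible for
$E_\MD(R,\beta-2\epsilon)$. Then, for some $\eta>0$,
\[
D(Q)>\Delta+\epsilon,\qquad\bR(\Delta+\epsilon;Q_Y)>R+\eta,\qquad
\mu(Q_Y,R)>\Theta+\epsilon.
\]
By lower semicontinuity, $\Qn$ satisfies the same inequalities for large $n$.
Condition on $(\bX_1,\bY)$ having joint type $\Qn$, an event of probability
$e^{-n[K(Q)+o(1)]}$. The first two inequalities and (\ref{hit}) show that
$\min_mD_m>\Delta+\epsilon$ with probability tending to one. By the third
inequality and Lemma \ref{main}(b), a rejection also has probability tending
to one. Hence $\bar P_\MD\ge e^{-n[K(Q)+o(1)]}$. As $Q$ and $\epsilon$ are
arbitrary, this proves (ii).

\subsection{The Decoding Error Exponent}

Let $p_n$ be the probability that $W(\bY|\bX_m)\ge W(\bY|\bX_1)$ for some
$m\ge2$. When $j\ge2$ messages share the largest likelihood, ML decoding
fails for $j-1\ge j/2$ of them. Its error probability therefore lies between
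$p_n/2$ and $p_n$. A decoding error is the union of a misdetection and an ML
error, so
\[
\max\{\bar P_\MD,\,p_n/2\}\le\bar P_\DE\le\bar P_\MD+p_n.
\]
It remains to see that $p_n\doteq e^{-n\Er}$. This is classical (cf.\
\cite{CK81}), and we recall the argument. By (\ref{hit}), $-\frac1n\ln p_n$
is within $o(1)$ of the minimum of
\begin{equation}\label{pair}
K(Q)+[I(Q')-R]_+
\end{equation}
over the pairs of joint types with $Q'_Y=Q_Y$ and
$\bE_{Q'}\ln W\ge\bE_Q\ln W>-\infty$. Since
$K(Q)-I(Q)=-H(Q_Y)-\bE_Q\ln W$, where $H$ is entropy, every such pair has
$K(Q')-I(Q')\le K(Q)-I(Q)$. If $I(Q')\ge I(Q)$, replace $Q'$ by $Q$.
Otherwise $K(Q')\le K(Q)$, and we replace $Q$ by $Q'$. Neither step increases
(\ref{pair}), so the minimum is attained with $Q'=Q$. By rounding a minimizer
of (\ref{er}), we see that it tends to $\Er$. This proves (iii) and completes
the proof of Theorem \ref{thm}. \hfill$\Box$

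\section*{Appendix: Agreement with the Original Formulas}

When $W$ or $Q_0$ has zero entries, we read the FA and MD formulas of
\cite{M13} as optimizations over $\calQ$.

\medskip\noindent{\bf False alarm.}
The exponent in \cite{M13} is $\min\{E_A,E_B\}$, where
\[
E_A=\inf_{Q_Y}\{\calD(Q_Y\|Q_0)+\tilde{\bR}(Q_Y)\},\qquad
E_B=\inf_{Q_Y}\{\calD(Q_Y\|Q_0)+[\bR(-\beta;Q_Y)-R]_+\}.
\]
Here $\tilde{\bR}(Q_Y)$ is $0$ if $\mu(Q_Y,R)<\Theta$, and is
$\bR(\alpha-\beta;Q_Y)-R$ otherwise. In the latter case it is non-negative,
because $D\le\alpha-\beta$ and $I<R$ imply $I+D<\Theta$. So $E_A$ is the
infimum of $F$ over
$\{D\le\alpha-\beta\}\cup\{I\le R,\ I+D<\Theta\}$. The condition $I\le R$ may
be dropped, since $I>R$ and $I+D<\Theta$ imply $D<\alpha-\beta$. Also, $E_B$
is the infimum of $F$ over $\{D\le-\beta\}$. The union of these sets is the
feasible set of (\ref{efa}).

\medskip\noindent{\bf Misdetection.}
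Let $Q^*$ minimize $I+D$ over $\calQ(Q_Y)$. After the reversal, the first
constraint of \cite{M13} says that $D(Q)\ge\Delta$ and
$\bD(R;Q_Y)\ge\Delta$. As $R-[-\alpha]_+=\Theta-\Delta$, the other two are:
\begin{itemize}
\item[(C2)] if $D(Q^*)\le\Delta$, then $\bR(\Delta;Q_Y)\ge\Theta-\Delta$;
\item[(C3)] if $D(Q^*)>\Delta$, then $I(Q^*)+D(Q^*)\ge\Theta$.
\end{itemize}
Given the first constraint, these two together are equivalent to
$\mu(Q_Y,R)\ge\Theta$. Indeed, if either fails, it exhibits a member of
$\calQ(Q_Y)$ with $I+D<\Theta$ and $I<\Theta-\Delta\le R$, so that
$\mu(Q_Y,R)<\Theta$. Conversely, suppose that $\mu(Q_Y,R)<\Theta$, and let
$Q'$ attain this minimum. Then $D(Q')\ge\Delta$, and by convexity
$I+D<\Theta$ on the whole segment from $Q'$ to $Q^*$. If $D(Q^*)>\Delta$,
then (C3) fails. Otherwise the segment has a point with $D=\Delta$, and (C2)
fails.

\medskip\noindent{\bf Decoding error.}
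Let $Q_0$ be positive, so that $E_1$ is well defined, and let
$R\le I(P\times W)$. The exchange argument of Section 5.3 gives $E_1\ge\Er$,
so it suffices to show that $\min\{E_1,E_\MD\}\le\Er$. Choose a minimizer $Q$
of (\ref{er}) with $I(Q)\ge R$. One exists, because moving towards
$P\times W$ does not increase $K$. If $D(Q)\le\Delta$, then $E_1\le\Er$,
since $\bR(D(Q);Q_Y)\le I(Q)$. Suppose that $D(Q)>\Delta$. Every
$Q'\in\calQ(Q_Y)$ with $I(Q')\le R$ has $K(Q')\ge\Er\ge K(Q)$. Since
$K=\calD(Q_Y\|Q_0)+I+D$ on $\calQ(Q_Y)$, this gives
\[
I(Q')+D(Q')\ge I(Q)+D(Q)>R+\Delta\ge\Theta,
\]
and in particular $D(Q')>\Delta$. So $Q$ is feasible in (\ref{emd}), and
$E_\MD\le K(Q)\le\Er$.

\end{document}
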